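\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Every MMP for a regular arithmetic fourfold terminates]{Every MMP for a regular fourfold over a Dedekind scheme terminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular fourfold, projective and flat over an excellent Dedekind scheme such as $\Spec\bZ$. We prove that every $K_X$-MMP terminates, and we bound its length in terms of Betti numbers of the fibers. The residue fields are arbitrary, and neither resolution of singularities nor abundance is assumed. We also prove termination of flips for four-dimensional canonical pairs that admit a log resolution.
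\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) in mixed characteristic is now largely understood in dimension three \cite{BMP+23,TY23,Sti21}. In dimension four, Hacon and Witaszek \cite{HW23} constructed semi-stable flips. Xie and Xue \cite{XX21} then showed that a strictly semi-stable fourfold over a Dedekind scheme of mixed characteristic has an MMP that terminates. See also \cite{Wal26} for a cone theorem in characteristic $p$. Much more is known about termination in characteristic zero. It holds for terminal fourfolds \cite{KMM87} and for canonical fourfold pairs \cite{Fuj04}, and a proof for log canonical fourfolds has recently been announced \cite{OAI26}. For related results see \cite{AHK07,HLZ25,Has26,Ji26}.

The theorem of Xie and Xue concerns one specially constructed MMP with scaling. It requires perfect residue fields of characteristic different from $2,3,5$, and it assumes that all birational models have log resolutions. Its proof uses abundance on the generic fiber. The goal of this article is to prove termination for \emph{every} MMP, without any of these inputs.

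Throughout, $V$ is a connected excellent Dedekind scheme of dimension one, of any characteristic.

\begin{thm}\label{thm: regular fourfolds}
Let $X$ be a connected regular scheme of dimension four which is projective and flat over $V$. There is an integer $N$, depending only on $X\to V$, such that every sequence of steps of a $K_X$-MMP over $V$ has length at most $N$.
\end{thm}

The models that appear after $X$ may be singular, and $K_X$ need not be pseudo-effective. In the semi-stable case the bound is as follows. Here $b_k$ denotes an $\ell$-adic Betti number, with the primes $\ell$ chosen as in Section \ref{sec: degree}.

\begin{cor}\label{cor: semi-stable}
Let $X$ be a strictly semi-stable projective $V$-variety of relative dimension three, with geometric generic fiber $X_{\bar\eta}$. Then every $K_X$-MMP over $V$ has at most
\[
4b_0(X_{\bar\eta})+5b_2(X_{\bar\eta})+\sum_{s}\bigl(b_4(X_{\bar s})+2b_6(X_{\bar s})\bigr)
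\]
flips and divisorial contractions, where $s$ runs over the points of bad reduction.
\end{cor}

For pairs we have the following statement, whose first part holds in every dimension.

\begin{thm}\label{thm: canonical}
Let $(X,B)$ be a canonical pair of dimension $n\ge3$ with $\lfloor B\rfloor=0$, projective and flat over $V$. Assume that $(X,B)$ has a log resolution. Consider a sequence of steps of a $(K_X+B)$-MMP over $V$ in which no component of $B$ is contracted. Then
\begin{enumerate}
\item all but finitely many steps are isomorphisms in codimension two;
\item if $n\le4$, the sequence is finite.
\end{enumerate}
\end{thm}

The same method gives termination in every dimension as long as no singularities appear.

\begin{thm}\label{thm: all regular}
In any dimension, there is no infinite sequence of steps of a $K_X$-MMP over $V$ in which all the models are regular.
\end{thm}

We follow the outline of the arguments in characteristic zero. Shokurov's difficulty \cite{Sho85} limits the number of cycles of codimension two that flips create. The rank of a group of cycles then limits the number of flips that destroy one \cite[Theorem 5-1-15]{KMM87}. The induction on coefficients in Theorem \ref{thm: canonical} is Fujino's \cite{Fuj04}, and the comparison of dimensions in Theorem \ref{thm: all regular} is the simplest case of the argument in \cite{Sho04}.

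Over $\Spec\bZ$ the count of cycles breaks down. A flipping locus can lie in any one of infinitely many fibers, and each fiber has its own group of cycles. Counting fiber by fiber does not exclude a sequence with one flip at each of infinitely many primes. The new ingredient is Proposition \ref{prop: rank}, which provides one finite rank for all fibers at once. We obtain it by counting the functions on cycles that come from compatible families of cohomology classes. This is in the spirit of Wi\'sniewski's use of cohomology to deform extremal rays in smooth complex families \cite{Wis91}.

Our results fall short of the full termination conjecture. We do not treat klt pairs that are not canonical, and in dimension at least five we prove only Theorems \ref{thm: canonical}(1) and \ref{thm: all regular} and Proposition \ref{prop: effective}. We also prove nothing about the existence of contractions or flips, for which we refer to \cite{HW23,XX21}.

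\section{Preliminaries}

We use the terminology of \cite{KM98,Kol13}. Let $\eta$ be the generic point of $V$. An integral projective $V$-scheme $T$ is \emph{horizontal} if it dominates $V$, and \emph{vertical} otherwise. If $T$ is horizontal, then all its fibers have pure dimension $\dim T-1$.

A \emph{pair} $(X,B)$ consists of a normal horizontal projective $V$-scheme $X$ and an $\bR$-divisor $B\ge0$ such that $K_X+B$ is $\bR$-Cartier. We identify a prime divisor over $X$ with its valuation $v$, and write $A_{X,B}(v)$ for its log discrepancy. The pair is \emph{canonical} if $A_{X,B}(v)\ge1$ for every $v$ that is exceptional over $X$. A \emph{log resolution} is a proper birational morphism from a regular scheme on which the exceptional locus and the strict transform of $B$ form a simple normal crossing (snc) divisor. Strict semi-stability is defined in \cite[Definition 2.1]{XX21}. We use only that a strictly semi-stable $V$-variety is regular and has smooth generic fiber.

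We need two standard facts about excellent schemes.
\begin{enumerate}
\item[(R1)] Let $Y$ be regular at the center $y$ of $v$, and let $x_1,\dots,x_c$ be a regular system of parameters at $y$. Then $A_{Y,0}(v)\ge\sum_i v(x_i)$. This says that reduced snc pairs are log canonical \cite[Corollary 2.11]{Kol13}. The exceptional divisor of the blow-up of $y$ has log discrepancy $c$.
\item[(R2)] Let $x\in X$ be a point of codimension two such that $A_{X,B}(v)>1$ for every $v$ with center $x$. Then $X$ is regular at $x$ \cite[Theorem 2.29]{Kol13}.
\end{enumerate}

\begin{defn}\label{defn: step}
A \emph{step} of a $(K_X+B)$-MMP over $V$ is a diagram
\[
X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }X^+
\]
of birational morphisms of normal projective $V$-schemes such that
\begin{enumerate}
\item $f$ is not an isomorphism, $f$ contracts at most one prime divisor, and $-(K_X+B)$ is $f$-ample;
\item $f^+$ contracts no divisor, and $K_{X^+}+B^+$ is $\bR$-Cartier and $f^+$-ample, where $B^+$ is the strict transform of $B$.
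\end{enumerate}
Let $Z^\circ$ be the largest open subset of $Z$ over which both morphisms are isomorphisms. Let $F\subseteq X$ and $G\subseteq X^+$ be the preimages of $Z\setminus Z^\circ$. The step is an \emph{isomorphism in codimension two} if $F$ and $G$ both have codimension at least three.
\end{defn}

All flips are steps. So are the extremal divisorial contractions of $\bQ$-factorial pairs, with $X^+=Z$. We always have $X\setminus F\simeq X^+\setminus G$, and $G$ has codimension at least two. The center of a valuation on $X$ lies in $F$ if and only if its center on $X^+$ lies in $G$.

\begin{lem}[cf. {\cite[Lemma 3.38]{KM98}}, {\cite[Lemma 5-1-17]{KMM87}}]\label{lem: step}
For a step as above, with $n=\dim X$, the following hold.
\begin{enumerate}
\item $A_{X,B}(v)\le A_{X^+,B^+}(v)$ for every $v$, with strict inequality exactly when the center of $v$ lies in $F$.
\item $\dim F+\dim G\ge n-1$.
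\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the normalization of the component of $X\times_ZX^+$ that dominates $Z$, with projections $p$ and $q$. Put
\[
E=p^*(K_X+B)-q^*(K_{X^+}+B^+).
\]
Then $E$ is supported over $Z\setminus Z^\circ$, and $-E$ is ample over $Z$. By the negativity lemma, which holds for excellent schemes \cite[Section 2]{BMP+23}, $E$ is effective. Every curve in a fiber of $W\to Z$ meets $E$ negatively, so it lies in $\Supp E$. By Zariski's main theorem, the fibers over $Z\setminus Z^\circ$ are connected and have positive dimension. Hence $\Supp E$ is the whole preimage of $Z\setminus Z^\circ$. Since $A_{X^+,B^+}(v)-A_{X,B}(v)=v(E)$, this proves (1).

As $f$ is not an isomorphism, $E\ne0$. A component of $E$ has dimension $n-1$ and is finite over $F\times_ZG$, whose dimension is at most $\dim F+\dim G$. This proves (2).
\end{proof}

\begin{lem}\label{lem: new cycle}
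Let $(X,B)$ be canonical, and consider a step that contracts no component of $B$. Then $(X^+,B^+)$ is canonical. Moreover, let $\Gamma$ be a component of $G$ of codimension two. Then $X^+$ is regular at the generic point of $\Gamma$, and the divisor $v_\Gamma$ obtained by blowing up this point satisfies
\[
1\le A_{X,B}(v_\Gamma)<A_{X^+,B^+}(v_\Gamma)=2-\mult_\Gamma B^+.
\]
\end{lem}

\begin{proof}
A divisor $v$ that is exceptional over $X^+$ is either exceptional over $X$, or a prime divisor on $X$ that is not a component of $B$. In both cases $A_{X,B}(v)\ge1$. Now apply Lemma \ref{lem: step}(1) and (R2).
\end{proof}

\begin{lem}[cf. {\cite[Proposition 2.36]{KM98}}]\label{lem: low divisors}
Let $(X,B)$ be a canonical pair with $\lfloor B\rfloor=0$ that has a log resolution. Let $\mathcal L$ be the set of divisors $v$ that are exceptional over $X$ and satisfy $A_{X,B}(v)<2$.
\begin{enumerate}
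\item For all but finitely many $v\in\mathcal L$, the center of $v$ has codimension two and lies on a component of $B$ whose coefficient $b$ satisfies $A_{X,B}(v)\ge2-b$.
\item Each point of $X$ is the center of only finitely many $v\in\mathcal L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\to X$ be a log resolution and let $B'$ be the strict transform of $B$. After blowing up the pairwise intersections in turn, we may assume that the components of $B'$ are disjoint. Since $(X,B)$ is canonical, $A_{X,B}\ge A_{Y,B'}$.

Only finitely many members of $\mathcal L$ are divisors on $Y$. Let $v\in\mathcal L$ have center $y\in Y$ of codimension $c\ge2$. Let $b$ be the coefficient of the component of $B'$ through $y$, and put $b=0$ if there is none. By (R1),
\[
2>A_{X,B}(v)\ge A_{Y,B'}(v)\ge c-b.
\]
Thus $c=2$ and $b>0$, so $y$ is a point of codimension one on a component of $B'$. Only finitely many such points lie in the exceptional locus of $Y\to X$. Both assertions will therefore follow if each such $y$ is the center of only finitely many $v\in\mathcal L$.

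Blow up the closed point of $\Spec\cO_{Y,y}$, and then repeatedly blow up the unique point over $y$ on the strict transform of $B'$. The $k$-th exceptional divisor $E_k$ has $A_{Y,B'}(E_k)=1+k(1-b)>1$. Every divisor with center $y$ is reached by successively blowing up its centers. If it is not one of the $E_k$, then at some stage its center is a closed point away from the strict transform of $B'$. All coefficients of the log pullback at that point are nonpositive, so its log discrepancy is at least $2$ by (R1). Finally, since $b<1$, only finitely many $E_k$ have log discrepancy less than $2$.
\end{proof}

\section{Degree functions over Dedekind schemes}\label{sec: degree}

In this section we attach a nonnegative integer $\beta_d(X)$ to every projective $V$-scheme $X$ and every $d\ge1$. We do not require $X$ to be normal, irreducible or flat.

\begin{prop}\label{prop: rank}
Let $X$ and $X^+$ be projective $V$-schemes. Let $F\subseteq X$ and $G\subseteq X^+$ be closed subsets with $X\setminus F\simeq X^+\setminus G$ over $V$. Assume that $\dim G\le d$, and let $e$ be the number of irreducible components of $G$ of dimension $d$. Then
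\[
\beta_d(X^+)\le\beta_d(X)+e,
\]
and the inequality is strict if $\dim F\ge d$.
\end{prop}

We first fix notation. Choose an algebraic closure $\bar\eta$ of $\eta$. For each closed point $s\in V$, choose a valuation ring of $\kappa(\bar\eta)$ that dominates $\cO_{V,s}$. Its residue field is an algebraic closure of $\kappa(s)$, and defines a geometric point $\bar s$.

Choose distinct primes $\ell_1,\ell_2$ different from the characteristic of $\kappa(\eta)$. Let $P_1$ be the set of closed points of $V$ at which $\ell_1$ is invertible, and let $P_2$ be the set of the other closed points. At points of $P_j$ we use $\ell_j$-adic cohomology. We write $b_k(X_{\bar\eta})$ for the larger of the $\ell_1$-adic and $\ell_2$-adic Betti numbers, and we omit Tate twists.

Let $\phi:U\to V$ be separated and of finite type. The sheaf $R^k\phi_!\bQ_{\ell_j}$ on $V[1/\ell_j]$ is constructible, and its stalks are the compactly supported cohomology groups of the geometric fibers (\cite[XVII]{SGA4}, \cite[1.1]{Del80}). For $s\in P_j$ we therefore have a cospecialization map
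\[
c_s:H^k_c(U_{\bar s},\bQ_{\ell_j})\longrightarrow H^k_c(U_{\bar\eta},\bQ_{\ell_j}).
\]
These maps commute with extension by zero along open immersions. A constructible sheaf is lisse on a dense open subset, so $c_s$ is an isomorphism for all but finitely many $s$.

If $T$ is an $m$-dimensional variety over an algebraically closed field, we write $\int_T$ for the trace isomorphism $H^{2m}_c(T,\bQ_\ell)\to\bQ_\ell$. If $Y$ is proper of dimension at most $m$ over such a field, then $H^k(Y,\bQ_\ell)=0$ for $k>2m$. In this case a class in $H^{2m}(Y,\bQ_\ell)$ vanishes if and only if its integral over every $m$-dimensional component vanishes. Components always carry the reduced structure.

\begin{defn}\label{defn: degree}
Let $X$ be a projective $V$-scheme and let $d\ge1$.

For $j=1,2$, let $\mathcal Z_j(X)$ be the set of $d$-dimensional integral closed subschemes of $X$ that lie over a point of $P_j$. A \emph{compatible family} consists of classes
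\[
\xi_\eta\in H^{2d}(X_{\bar\eta},\bQ_{\ell_j}),\qquad \xi_s\in H^{2d}(X_{\bar s},\bQ_{\ell_j})\quad(s\in P_j)
\]
with $c_s(\xi_s)=\xi_\eta$ for all $s$. Let $M_j(X)$ be the vector space of functions $\lambda:\mathcal Z_j(X)\to\bQ_{\ell_j}$ for which there is a compatible family such that
\[
\lambda(T)=\int_{T'}\xi_s
\]
whenever $T\in\mathcal Z_j(X)$ lies over $s$ and $T'$ is an irreducible component of $T_{\bar s}$.

Let $\mathcal Z_0(X)$ be the set of horizontal $d$-dimensional integral closed subschemes of $X$. Let $M_0(X)$ be the vector space of functions $\lambda:\mathcal Z_0(X)\to\bQ_{\ell_1}$ for which there is a class $\xi\in H^{2d-2}(X_{\bar\eta},\bQ_{\ell_1})$ such that $\lambda(T)=\int_{T'}\xi$ whenever $T'$ is an irreducible component of $T_{\bar\eta}$.

We call the members of the spaces $M_j(X)$ \emph{degree functions}, and we set
\[
\beta_d(X)=\dim M_0(X)+\dim M_1(X)+\dim M_2(X).
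\]
\end{defn}

\begin{lem}\label{lem: finite}
Each $M_j(X)$ contains a function that vanishes nowhere. Moreover,
\begin{equation}\label{eq: betti}
\beta_d(X)\le b_{2d-2}(X_{\bar\eta})+2b_{2d}(X_{\bar\eta})+\sum_s\dim\ker\bigl(c_s|_{H^{2d}(X_{\bar s})}\bigr)<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be a relatively ample line bundle on $X$. The restrictions of $c_1(H)^d$ to the geometric fibers form a compatible family. The geometric components of a vertical $T$ are conjugate, so they all have the same positive degree. This gives the required function for $j=1,2$. For $j=0$ use $c_1(H)^{d-1}$.

For $j=1,2$, the map that sends a compatible family to $\xi_\eta$ has kernel $\prod_{s\in P_j}\ker c_s$, and only finitely many factors are nonzero. The space $M_j(X)$ is a subquotient of the space of compatible families. The space $M_0(X)$ is a subquotient of $H^{2d-2}(X_{\bar\eta},\bQ_{\ell_1})$. This gives \eqref{eq: betti}.
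\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: rank}]
Write $U$ for $X\setminus F\simeq X^+\setminus G$. If $T\in\mathcal Z_j(X)$ meets $U$, let $T^+\in\mathcal Z_j(X^+)$ be the closure of $T\cap U$ in $X^+$. Let $e_j$ be the number of members of $\mathcal Z_j(X^+)$ contained in $G$, so that $e=e_0+e_1+e_2$. Let $M_j'\subseteq M_j(X^+)$ be the subspace of functions that vanish on these members. Its codimension is at most $e_j$. For $\lambda^+\in M_j'$ define a function on $\mathcal Z_j(X)$ by
\[
\lambda(T)=\begin{cases}\lambda^+(T^+)&\text{if }T\not\subseteq F,\\ 0&\text{if }T\subseteq F.\end{cases}
\]

\begin{claim}\label{claim: transfer}
The function $\lambda$ belongs to $M_j(X)$.
\end{claim}

\begin{proof}
Suppose first that $j=1$ or $2$. Let $(\xi^+_\eta,(\xi^+_s))$ be a compatible family that defines $\lambda^+$. The horizontal components of $G$ have fibers of dimension at most $d-1$. Hence, for $s\in P_j$, every $d$-dimensional component of $G_{\bar s}$ is a geometric component of a member of $\mathcal Z_j(X^+)$ contained in $G$. The integral of $\xi_s^+$ over each of them is zero, so $\xi^+_s$ restricts to zero on $G_{\bar s}$. By the exact sequence
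\[
H^{2d-1}(G_{\bar s})\to H^{2d}_c(U_{\bar s})\to H^{2d}(X^+_{\bar s})\to H^{2d}(G_{\bar s}),
\]
the class $\xi^+_s$ lifts to some $\zeta_s\in H^{2d}_c(U_{\bar s})$.

On the generic fiber we have $\dim G_{\bar\eta}\le d-1$. Both outer terms of the corresponding sequence vanish, so $\xi^+_\eta$ has a \emph{unique} lift $\zeta_\eta\in H^{2d}_c(U_{\bar\eta})$. The class $c_s(\zeta_s)$ is a lift of $c_s(\xi^+_s)=\xi^+_\eta$. Therefore $c_s(\zeta_s)=\zeta_\eta$ for every $s\in P_j$.

Extend $\zeta_\eta$ and the $\zeta_s$ by zero to the fibers of $X$. We obtain a compatible family $(\xi_\eta,(\xi_s))$ on $X$ whose restriction to $F$ is zero. Suppose that $T\not\subseteq F$ lies over $s$ and that $T'$ is a component of $T_{\bar s}$. The closure $T'^+$ of $T'\cap U_{\bar s}$ in $X^+_{\bar s}$ is a component of $T^+_{\bar s}$, and
\[
\int_{T'}\xi_s=\int_{T'\cap U_{\bar s}}\zeta_s=\int_{T'^+}\xi^+_s=\lambda^+(T^+).
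\]
So this family defines $\lambda$.

For $j=0$, let $\xi^+\in H^{2d-2}(X^+_{\bar\eta})$ define $\lambda^+$. Its integrals over the $(d-1)$-dimensional components of $G_{\bar\eta}$ vanish, so it lifts to $H^{2d-2}_c(U_{\bar\eta})$. By the same computation, the extension by zero of a lift to $X_{\bar\eta}$ defines $\lambda$.
\end{proof}

The linear map $M_j'\to M_j(X)$ given by $\lambda^+\mapsto\lambda$ is injective. Hence
\[
\dim M_j(X^+)\le\dim M_j(X)+e_j.
\]
If $\dim F\ge d$, then $F$ contains a member $T$ of $\mathcal Z_j(X)$ for some $j$. Every function in the image of $M_j'$ vanishes at $T$. By Lemma \ref{lem: finite} the image is a proper subspace, so the inequality is strict for this $j$. Summing over $j$ proves the proposition.
\end{proof}

\section{Termination in codimension two}

In this section we consider a sequence of steps
\[
(X,B)=(X_0,B_0)\dashrightarrow(X_1,B_1)\dashrightarrow(X_2,B_2)\dashrightarrow\cdots
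\]
in dimension $n\ge3$. We write $F_i\subseteq X_i$ and $G_i\subseteq X_{i+1}$ for the loci of Definition \ref{defn: step}, and we put $A_i=A_{X_i,B_i}$.

\begin{lem}\label{lem: divisors}
The sequence contracts at most $\beta_{n-1}(X)$ prime divisors.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop: rank} with $d=n-1$. We have $\dim G_i\le n-2$, so $e=0$ at every step. Thus $\beta_{n-1}(X_i)$ never increases, and it drops whenever a divisor is contracted.
\end{proof}

When there is no boundary we can count the steps.

\begin{prop}\label{prop: effective}
Assume that $B=0$ and that $X$ is canonical. Assume also that the number $\delta(X)$ of exceptional divisors $v$ over $X$ with $A_0(v)<2$ is finite. Then at most
\[
\beta_{n-2}(X)+2\beta_{n-1}(X)+2\delta(X)
\]
steps fail to be isomorphisms in codimension two.
\end{prop}

\begin{proof}
Let $e_i$ be the number of components of $G_i$ of dimension $n-2$. By Lemma \ref{lem: new cycle}, each such component $\Gamma$ gives a divisor $v_\Gamma$ with
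\[
A_0(v_\Gamma)\le A_i(v_\Gamma)<A_{i+1}(v_\Gamma)=2.
\]
Log discrepancies never decrease, so $v_\Gamma$ determines $i$. It also determines $\Gamma$, which is its center on $X_{i+1}$. Since $v_\Gamma$ is exceptional over $X_{i+1}$, it is either one of the divisors counted by $\delta(X)$ or a contracted divisor of $X$. By Lemma \ref{lem: divisors},
\[
e:=\sum_ie_i\le\delta(X)+\beta_{n-1}(X).
\]

At most $e$ steps have $\dim G_i=n-2$. Summing the inequalities of Proposition \ref{prop: rank} for $d=n-2$ shows that at most $\beta_{n-2}(X)+e$ steps have $\dim F_i\ge n-2$. Every other step is an isomorphism in codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: canonical}(1)]
Let $a_1>\dots>a_r>0$ be the distinct nonzero coefficients of $B$, and put $a_{r+1}=0$. For $k\le r$, let $S^k_i\subseteq X_i$ be the reduced union of the components of $B_i$ with coefficient $a_k$. Put $S^{r+1}_i=X_i$. We prove by induction on $k=1,\dots,r+1$ that
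\begin{equation}\label{eq: induction}
\dim(F_i\cap S^k_i)<n-2\quad\text{and}\quad\dim(G_i\cap S^k_{i+1})<n-2\qquad\text{for all }i\gg0.
\end{equation}
The case $k=r+1$ is the assertion of the theorem. Fix $k$ and assume \eqref{eq: induction} for all smaller indices.

\medskip

\textbf{Step 1.} Let $\Sigma$ be the set of divisors $v$ such that $A_0(v)<2-a_k$ and the center of $v$ on $X_i$ lies in $F_i$ for some $i$. We show that $\Sigma$ is finite.

A member of $\Sigma$ that is a divisor on $X$ gets contracted, so there are finitely many of these by Lemma \ref{lem: divisors}. By Lemma \ref{lem: low divisors}(1), all but finitely many of the other $v\in\Sigma$ have a center $T\subseteq X$ of dimension $n-2$ with
\[
T\subseteq S^j_0\quad\text{and}\quad 2-a_j\le A_0(v)<2-a_k
\]
for some $j\le r$. In particular $j<k$.

Let $i$ be the first index for which the center of $v$ lies in $F_i$. Then $X\dashrightarrow X_i$ is an isomorphism at the generic point of $T$, and the strict transform of $T$ lies in $F_i\cap S^j_i$. This intersection has dimension at most $n-2$, because no component of $B$ is contracted. So the strict transform of $T$ is one of its irreducible components. By \eqref{eq: induction} for $j$, there are only finitely many possibilities for $i$ and $T$. By Lemma \ref{lem: low divisors}(2), each $T$ is the center of finitely many $v\in\Sigma$.

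\medskip

\textbf{Step 2.} We prove the second inequality in \eqref{eq: induction}. Let $\Gamma$ be a component of $G_i\cap S^k_{i+1}$ of dimension $n-2$. By Lemma \ref{lem: new cycle},
\[
A_0(v_\Gamma)\le A_i(v_\Gamma)<A_{i+1}(v_\Gamma)=2-\mult_\Gamma B_{i+1}\le2-a_k.
\]
Thus $v_\Gamma\in\Sigma$. Moreover, the $i$-th step strictly raises its log discrepancy to a number in the finite set
\[
\Bigl\{2-\sum_{j=1}^rm_ja_j\ \Big|\ m_j\in\bZ_{\ge0}\Bigr\}\cap(1,2].
\]
This happens at most once for a given divisor and a given number. Hence such a $\Gamma$ exists for only finitely many $i$.

\medskip

\textbf{Step 3.} We have $S^k_i\setminus F_i\simeq S^k_{i+1}\setminus G_i$. By Step 2, for $i\gg0$ we may apply Proposition \ref{prop: rank} to $S^k_i$ and $S^k_{i+1}$ with $d=n-2$ and $e=0$. The nonnegative integers $\beta_{n-2}(S^k_i)$ are therefore eventually nonincreasing, and they drop whenever $\dim(F_i\cap S^k_i)\ge n-2$. This proves the first inequality in \eqref{eq: induction} and completes the induction.
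\end{proof}

\begin{rem}
The assumptions that $(X,B)$ is canonical and that no component of $B$ is contracted are needed in Step 1. Without them, a divisor of log discrepancy less than one can have its center in a flipping locus. Infinitely many divisors of log discrepancy less than two can then be affected by a single flip.
\end{rem}

\section{Termination of the MMP over Dedekind schemes}

We now deduce the remaining results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm: canonical}(2)]
If a step is an isomorphism in codimension two, then Lemma \ref{lem: step}(2) gives $n-1\le2(n-3)$, that is, $n\ge5$. For $n\le4$ there is no such step, so the sequence is finite by part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: regular fourfolds}]
By (R1), every exceptional divisor over $X$ has log discrepancy at least two. Thus $X$ is canonical and $\delta(X)=0$. As we have just seen, no step in dimension four is an isomorphism in codimension two. By Proposition \ref{prop: effective} we may take
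\[
N=\beta_2(X)+2\beta_3(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: semi-stable}]
By smooth and proper base change, $c_s$ is an isomorphism at every point of good reduction. Poincar\'e duality on $X_{\bar\eta}$ gives $b_4(X_{\bar\eta})=b_2(X_{\bar\eta})$ and $b_6(X_{\bar\eta})=b_0(X_{\bar\eta})$. Hence \eqref{eq: betti} yields
\begin{align*}
\beta_2(X)&\le3b_2(X_{\bar\eta})+\sum_sb_4(X_{\bar s}),\\
\beta_3(X)&\le b_2(X_{\bar\eta})+2b_0(X_{\bar\eta})+\sum_sb_6(X_{\bar s}),
\end{align*}
where $s$ runs over the points of bad reduction. Substitute these bounds in $N=\beta_2(X)+2\beta_3(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all regular}]
Let $n$ be the dimension of the models, and consider the step $X_i\dashrightarrow X_{i+1}$. Let $v$ be the divisor obtained by blowing up the generic point of a component of $G_i$ of maximal dimension. Its center on $X_i$ lies in $F_i$. By (R1) and Lemma \ref{lem: step}(1),
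\[
n-\dim F_i\le A_i(v)<A_{i+1}(v)=n-\dim G_i.
\]
So $\dim G_i<\dim F_i$ at every step.

Suppose that the sequence is infinite. Let $d\ge1$ be the largest integer such that $\dim F_i=d$ for infinitely many $i$. For $i\gg0$ we have $\dim G_i<\dim F_i\le d$. By Proposition \ref{prop: rank}, the nonnegative integers $\beta_d(X_i)$ are eventually nonincreasing and drop infinitely often. This is impossible.
\end{proof}

\end{document}
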